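\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ptn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
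\DeclareMathOperator{\Hilb}{Hilb}

\title{Affine Chebyshev potentials and geodesics\\
in the space of K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Witt Nystr\"om's Chebyshev potential turns a metric on an ample line
bundle into a convex function on the Okounkov body. Jin and Rubinstein
computed it for Fubini--Study metrics on projective space, found that
it need not be affine along Mabuchi geodesics, and determined the
Fubini--Study geodesics along which it is. We characterize the
geodesics with affine Chebyshev potential on every polarized manifold
and for every flag. They are exactly those whose length equals the
$L^2$ distance between the Chebyshev potentials of their endpoints, and
in dimension $n$ they are detected by $n$ moments at a single time. A
geodesic generated by a holomorphic vector field, in particular one of
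K\"ahler--Einstein potentials, has this property if and only if the
field is tangent to the flag. We also compute the Chebyshev potential
of an arbitrary K\"ahler potential to first order at the origin, and
deduce that for a generic geodesic no flag makes it affine.
\end{abstract}

\section{Which geodesics are linearized?}

On a toric manifold, the Legendre transform linearizes the geometry of
torus-invariant K\"ahler potentials in two senses. Geodesics become
line segments of convex functions on the moment polytope, and the
Mabuchi distance becomes the $L^2$ distance (see, e.g.,
\cite[\S6]{Don}).

Now let $X$ be any projective manifold of dimension $n\geq1$, let $L$
be an ample line bundle on $X$, and fix a flag
$$
Y_\bullet:\ X=Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_n=\{p\}
$$
of connected closed complex submanifolds, with $Y_j$ of codimension
$j$. Fix a trivialization of $L$ near $p$, and coordinates in which
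$Y_j=\{z_1=\cdots=z_j=0\}$. A metric on $L$ is written $e^{-\varphi}$,
and $\calH_L$ is the space of smooth strictly plurisubharmonic (psh)
potentials $\varphi$. Witt Nystr\"om \cite{Wit} associates to each
continuous $\varphi$ a convex function $c[\varphi]$ on the interior of
the Okounkov body $\Delta\subset\R^n$. This \emph{Chebyshev potential}
extends the Legendre transform; its definition is recalled in Section
\ref{background}. The toric picture suggested the following folklore
statement, formulated in \cite{Reb}.

\begin{con}\label{conj}
If $t\mapsto\varphi_t$ is a geodesic, then $t\mapsto c[\varphi_t]$ is
affine.
\end{con}

Jin and Rubinstein \cite[Theorem 1.2, Corollary 1.3]{JR} disproved
this. They computed $c[\log\bar z^{\mathsf T}Pz]$ on $\PP^n$ with the
coordinate flag, and showed that a Fubini--Study geodesic satisfies the
conjecture exactly when one triangular matrix diagonalizes all the
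$P(t)$. They also report an independent disproof by Reboulet, and raise
the problem of extending their results to K\"ahler--Einstein metrics
\cite[\S4.1]{JR}. In the positive direction, Reboulet and Witt
Nystr\"om \cite{RWN} constructed infinite-dimensional flat cones of
metrics from filtrations, and discussed their relation to affine
Chebyshev potentials. To our knowledge, no criterion for a general
geodesic was known.

Our main result gives one. It says that the two senses of linearization
above are equivalent, geodesic by geodesic. Throughout, $d\alpha$ is
Lebesgue measure on $\Delta$ scaled to have mass one, and the Mabuchi
distance $d_2$ is scaled so that $d_2(\varphi,\varphi+1)=1$. Geodesics
are weak geodesics. A section is \emph{monic of order $a$} if the
lexicographically first term of its Taylor series at $p$ is $z^a$.

\begin{thm}\label{main}
Let $(\varphi_t)_{t\in[0,1]}$ be the geodesic joining two continuous
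psh potentials on $L$. Put $c_t:=c[\varphi_t]$ and
$$
M(t):=\int_\Delta\big(c_t-(1-t)c_0-tc_1\big)\,\alpha\,d\alpha\in\R^n.
$$
Then $M(t)\leq0$ in the lexicographic order, and
$\|c_1-c_0\|_{L^2(\Delta)}\leq d_2(\varphi_0,\varphi_1)$. The
following are equivalent.
\begin{enumerate}[\rm 1)]
\item The map $t\mapsto c_t$ is affine.
\item $M(t)=0$ for some $t\in(0,1)$.
\item $\|c_1-c_0\|_{L^2(\Delta)}=d_2(\varphi_0,\varphi_1)$.
\item $c[\min(\varphi_0,\varphi_1+\tau)]=\max(c_0,c_1-\tau)$ for all
$\tau\in\R$.
\item The spaces $H^0(X,mL)$ have bases $\{s_{m,a}\}_a$, with $s_{m,a}$
monic of order $a$, such that for both $t=0$ and $t=1$,
$$
\frac1m\log\sup_X|s_{m,a}|^2e^{-m\varphi_t}\to c_t(\alpha)
\quad\text{as }m\to\infty,\ \frac am\to\alpha\in\Int\Delta.
$$
\end{enumerate}
\end{thm}

Conditions 3)--5) involve only the endpoints. Condition 5) is the
general form of the simultaneous triangular diagonalization in
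\cite{JR}. The two inequalities and the equivalence of 1)--3) hold on
the whole metric completion of $\calH_L$ (Proposition \ref{energy}),
and none of the $n$ equations in 2) can be omitted (Example
\ref{sharp}). The hard implication is 2)$\Rightarrow$3).

For geodesics that come from symmetries, the criterion becomes
geometric. Let $(g_\zeta)_{\zeta\in\C}$ be a holomorphic one-parameter
group of automorphisms of $(X,L)$, covering the flow of a holomorphic
vector field $\xi$. If $\varphi_0\in\calH_L$ is fixed by $g_\zeta$ for
imaginary $\zeta$, then $\varphi_t=g_t^*\varphi_0$ is a geodesic. We
say that it is \emph{generated by $\xi$}.

\begin{thm}\label{field}
Along a geodesic generated by $\xi$, the Chebyshev potential is affine
on $[0,1]$ if and only if $\xi$ is tangent to every $Y_j$.
\end{thm}

Any two potentials in $\calH_L$ of constant scalar curvature are joined
by such a geodesic. This follows from uniqueness modulo automorphisms
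\cite{BM,BB} and the Cartan decomposition of the automorphism group
(see \cite[\S6]{DR}). So Theorem \ref{field} decides Conjecture
\ref{conj} for all these geodesics, including the K\"ahler--Einstein
ones. On $\PP^n$ with the coordinate flag, tangency means that
$P(0)^{-1}P(1)$ is lower triangular, which is the criterion of
\cite{JR}.

Next, the formula of \cite{JR} has a first-order counterpart for every
K\"ahler potential. Let $T_j:=T_pY_j\subseteq\C^n$. For a positive
Hermitian form $Q$ on $\C^n$ put
$$
\mu_j(Q):=\frac{\det(Q|_{T_{j-1}})}{\det(Q|_{T_j})},
\qquad 1\leq j\leq n,
$$
where the determinant on $T_n=0$ is $1$. Write $|\alpha|=\sum\alpha_j$.

\begin{thm}\label{vertex}
Let $\varphi\in\calH_L$ and $Q(z)=\sum\varphi_{j\bar k}(p)z_j\bar z_k$.
Every small $\alpha\in\R_{>0}^n$ lies in $\Int\Delta$, and as
$\alpha\to0$,
$$
c[\varphi](\alpha)=-\varphi(p)
+\sum_{j=1}^n\alpha_j\Big(\log\frac{\alpha_j}{\mu_j(Q)}-1\Big)
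+o(|\alpha|).
$$
\end{thm}

Together with condition 5), this gives an obstruction that can be read
off from the endpoints at the single point $p$.

\begin{thm}\label{jet}
Let $\varphi_0,\varphi_1\in\calH_L$, and suppose that the Chebyshev
potential is affine along the geodesic joining them. Then, after a
lower unitriangular linear change of coordinates, the complex Hessian
of $\varphi_0$ at $p$ is diagonal and, for some $\lambda_j\in\R$,
$$
\varphi_1-\varphi_0=\lambda_0+\sum_{j=1}^n\lambda_j|z_j|^2+O(|z|^3).
$$
\end{thm}

Every Fubini--Study geodesic on $\PP^n$ satisfies Conjecture \ref{conj}
for a suitable flag. One might hope to save the conjecture by letting
the flag depend on the geodesic. This fails on every $(X,L)$.

\begin{cor}\label{generic}
Fix $\varphi_0\in\calH_L$. For all $\varphi_1$ in a $C^2$-open and
$C^\infty$-dense subset of $\calH_L$, there is no flag for which the
Chebyshev potential is affine along the geodesic from $\varphi_0$ to
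$\varphi_1$.
\end{cor}

\begin{proof}
By Theorem \ref{jet}, it is enough that the matrix
$(\partial^2u/\partial z_j\partial z_k)$ of $u=\varphi_1-\varphi_0$ be
nonzero at every critical point of $u$. This condition is $C^2$-open
since $X$ is compact. For density, first perturb $u$ to a Morse
function. Then add a small multiple of a cut-off of $\re z_1^2$ at each
critical point where the matrix vanishes. This does not change the
critical set.
\end{proof}

\subsection*{Organization}

Section \ref{norms} sets up Chebyshev potentials for sequences of norms
and computes the defect in the distance inequality. Theorem \ref{main}
is proved in Section \ref{geodesics} and Theorem \ref{field} in Section
\ref{fields}. Section \ref{origin} contains the proofs of Theorems
\ref{vertex} and \ref{jet}.

\section{Chebyshev potentials of sequences of norms}\label{norms}

\subsection{Background}\label{background}

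The \emph{leading term} of a nonzero power series is its
lexicographically first term. It is found by dividing by the largest
possible power of $z_1$, restricting to $Y_1$, and repeating. Let
$V_m:=H^0(X,mL)$ and $N_m:=\dim V_m$; we consider only those $m$ with
$N_m>0$. The exponents of the leading terms of elements of $V_m$ form a
set $\Gamma_m\subset\N^n$ with $N_m$ points. The Okounkov body $\Delta$
is the closure of $\bigcup_m\Gamma_m/m$. It is a convex body \cite{LM}.

\begin{thm}[{\cite[\S\S3--4]{Wit}}]\label{subadd}
If $K\subset\Int\Delta$ is compact, then $mK\cap\Z^n\subseteq\Gamma_m$
for large $m$. Let $F$ be a subadditive function on the semigroup
$\{(a,m):a\in\Gamma_m\}$ with $F(a,m)\geq-Cm$. Then $F(a,m)/m$ has a
finite limit as $m\to\infty$ and $a/m\to\alpha\in\Int\Delta$, and the
limit is a convex function of $\alpha$.
\end{thm}

For a Hermitian form $H$ write $H(f):=H(f,f)$. Fix a smooth volume form
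$dV$ and set
$$
\Hilb_m(\varphi)(s):=\int_X|s|^2e^{-m\varphi}\,dV,\qquad s\in V_m.
$$
For continuous $\varphi$ this agrees with $\sup_X|s|^2e^{-m\varphi}$ up
to a factor $e^{o(m)}$, uniformly in $s$ \cite[Lemma 3.2]{BBo}. The
Chebyshev potential is
$$
c[\varphi](\alpha):=\lim_{\substack{m\to\infty\\ a/m\to\alpha}}
\frac1m\log\min\{\Hilb_m(\varphi)(s):s\text{ monic of order }a\},
$$
and the supremum norm gives the same limit.

The positive Hermitian forms on a space of dimension $N_m$ make up a
symmetric space of nonpositive curvature. A tangent vector at $H$ has
the form $H(A\,\cdot,\cdot)$ with $A$ self-adjoint, and we give it
squared length $\tr(A^2)/(m^2N_m)$. The geodesics are the curves
$H(e^{tA}\cdot,\cdot)$. If $H'$ has eigenvalues $e^{m\lambda_i}$ with
respect to $H$, the distance is given by
$$
\mathsf d_m(H,H')^2=\frac1{N_m}\sum_i\lambda_i^2 .
$$
For sequences $H=(H_m)$ and $H'=(H'_m)$, put
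$\mathsf d(H,H'):=\lim_m\mathsf d_m(H_m,H'_m)$ when the limit exists.

Let $\calE^2$ be the completion of $(\calH_L,d_2)$. It contains the
continuous psh potentials, and weak geodesics in it satisfy
$d_2(\varphi_r,\varphi_t)=|r-t|\,d_2(\varphi_0,\varphi_1)$ \cite{Dar}.
A geodesic with continuous endpoints is continuous, being a uniform
limit of the geodesics of \cite{Che}. The next result is
\cite[Theorem 1.2]{DLR}; the smooth case is due to Chen--Sun and
Berndtsson \cite{CS,Ber}.

\begin{thm}\label{quant}
$\mathsf d(\Hilb(\varphi),\Hilb(\psi))=d_2(\varphi,\psi)$ for all
$\varphi,\psi\in\calE^2$.
\end{thm}

\subsection{Degenerating one variable at a time}\label{degen}

Call a power series \emph{$j$-homogeneous} if all its monomials have
the same exponents in $z_1,\dots,z_j$. For a nonzero
$(j-1)$-homogeneous $f$, let $\ini_jf$ be its part of lowest degree in
$z_j$. This operation is multiplicative and preserves leading terms.
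Put $V_m^0:=V_m$ and
$$
V^j_m:=\operatorname{span}\{\ini_jf:\ 0\neq f\in V_m^{j-1}
\text{ is $(j-1)$-homogeneous}\},\qquad1\leq j\leq n.
$$
Then $V^j_mV^j_l\subseteq V^j_{m+l}$. Each $V^j_m$ is the direct sum of
its $j$-homogeneous components, and in $V_m^j$ we simply say
\emph{homogeneous}.

Let $\{f_a\}_{a\in\Gamma_m}$ be a basis of $V_m^{j-1}$ with $f_a$
homogeneous and monic of order $a$. Suppose $f=\sum x_af_a$ is
homogeneous, and let $k$ be the least $a_j$ with $x_a\neq0$. Then
$\ini_jf=\sum_{a_j=k}x_a\ini_jf_a$. It follows that $\{\ini_jf_a\}$ is
a basis of $V^j_m$ of the same kind, so such bases exist for all $j$.
It also follows that
\begin{equation}\label{filt}
F^k:=\{f\in V^{j-1}_m:z_j^k\text{ divides }f\}
=\operatorname{span}\{f_a:a_j\geq k\}.
\end{equation}
The last space $V^n_m$ is spanned by the monomials $z^a$,
$a\in\Gamma_m$.

Let $\calP^j_m$ be the set of positive Hermitian forms on $V^j_m$ that
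make the homogeneous components orthogonal. It is a complete totally
geodesic submanifold of the space of all such forms. For
$H\in\calP^j_m$, let $e_a$ minimize $H$ among the monic elements of
order $a$, and put
$$
h_a(H):=H(e_a).
$$
Projection to a homogeneous component does not increase $H$, so $e_a$
is homogeneous. Minimality says that $e_a$ is orthogonal to all
elements of higher order. Thus the \emph{Chebyshev basis} $\{e_a\}$ is
the unique orthogonal monic basis, as in \cite[\S2.2]{JR}. Two monic
bases differ by a unitriangular matrix, so $\det H=\prod_ah_a(H)$ in
any of them. Finally, $e_a$ minimizes $H$ on a fixed affine space, so
the derivative of $\log h_a$ in the direction $H(A\,\cdot,\cdot)$ is
\begin{equation}\label{variation}
d\log h_a(A)=H(Ae_a,e_a)/h_a(H).
\end{equation}

\subsection{A formula for the distance}

\begin{dfn}
A sequence $H_m\in\calP^j_m$ is \emph{tame with error $\delta_m\to0$}
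if $h_a(H_m)\geq e^{-Cm}$ for some $C$, and there are norms on the
spaces $V^j_m$ such that
$$
\|fg\|\leq\|f\|\,\|g\|,\qquad
e^{-m\delta_m}\|f\|^2\leq H_m(f)\leq e^{m\delta_m}\|f\|^2
$$
for all $f\in V_m^j$ and $g\in V_l^j$. Two sequences are
\emph{comparable with constant $C$} if
$e^{-Cm}H_m\leq H'_m\leq e^{Cm}H_m$ for all $m$.
\end{dfn}

For continuous $\varphi$ the sequences $\Hilb(\varphi)$ are mutually
comparable. They are tame: use supremum norms, and the Cauchy estimates
for the lower bound.

For tame $H$, apply Theorem \ref{subadd} to the infimum of
$\log\|f\|^2$ over monic $f\in V_m^j$ of order $a$. It shows that
$\frac1m\log h_a(H_m)$ converges, locally uniformly in $a/m$, to a
convex function $c[H]$ on $\Int\Delta$. Taking powers of $f$ gives
\begin{equation}\label{fekete}
c[H](a/m)\leq\tfrac1m\log h_a(H_m)+\delta_m
\qquad\text{if }a\in\Gamma_m,\ a/m\in\Int\Delta.
\end{equation}
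By Theorem \ref{subadd} the sets $\Gamma_m/m$ equidistribute in
$\Delta$. Hence, for comparable tame $H,H'$ and any continuous function
$\Psi(\alpha,x)$ on $\Delta\times\R$,
\begin{equation}\label{equi}
\frac1{N_m}\sum_{a\in\Gamma_m}
\Psi\Big(\frac am,\frac1m\log\frac{h_a(H'_m)}{h_a(H_m)}\Big)
\to\int_\Delta\Psi\big(\alpha,c[H']-c[H]\big)\,d\alpha.
\end{equation}

If $H,H'$ are tame with error $\delta_m$ and $\tau\in\R$, then
$H_m+e^{-m\tau}H'_m$ is tame with error $\delta_m+(\log2)/m$. Indeed,
one may use the norms $\max(\|\cdot\|,e^{-m\tau/2}\|\cdot\|')$. Define
$$
E_{H,H'}(\tau,\cdot):=c[H+e^{-m\tau}H']-\max(c[H],c[H']-\tau).
$$
This function is Lipschitz in $\tau$ and continuous on
$\R\times\Int\Delta$. If $H,H'$ are comparable with constant $C$, then
\begin{equation}\label{Ebound}
0\leq E_{H,H'}\leq2C,\qquad E_{H,H'}(\tau,\cdot)=0
\ \text{ for }|\tau|\geq C.
\end{equation}

The next proof uses the truncation device of Chen and Maclean
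\cite{CM}.

\begin{ptn}\label{defect}
For comparable tame $H,H'$, the limit $\mathsf d(H,H')$ exists and
$$
\mathsf d(H,H')^2=\big\|c[H']-c[H]\big\|^2_{L^2(\Delta)}
+2\int_\R\int_\Delta E_{H,H'}\,d\alpha\,d\tau.
$$
\end{ptn}

\begin{proof}
Put $u=c[H']-c[H]$, and let $e^{m\lambda_i}$ be the eigenvalues of
$H'_m$ with respect to $H_m$. Then $|u|\leq C$, $|\lambda_i|\leq C$,
and
$$
\frac1{mN_m}\log\frac{\det(H_m+e^{-m\tau}H'_m)}{\det H_m}
=\frac1{N_m}\sum_i(\lambda_i-\tau)_++O(1/m).
$$
Since $\det=\prod h_a$, \eqref{equi} gives
$$
\frac1{N_m}\sum_i(\lambda_i-\tau)_+\to
\int_\Delta\big((u-\tau)_++E_{H,H'}(\tau,\cdot)\big)\,d\alpha,
\qquad\frac1{N_m}\sum_i\lambda_i\to\int_\Delta u\,d\alpha.
$$
For $|x|\leq C$ one has $x^2=2\int_{-C}^C(x-\tau)_+\,d\tau-2Cx-C^2$.
The result follows by dominated convergence.
\end{proof}

\section{Geodesics with affine Chebyshev potential}\label{geodesics}

We pass from $V_m$ to the monomial space $V_m^n$ in $n$ steps. The
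$j$-th step is the limit of the gradient flow of a Busemann function,
which quantizes the $j$-th moment of the Chebyshev potential. When that
moment is affine, an argument modeled on the flat strip theorem shows
that the flow loses no distance as $m\to\infty$. Submultiplicativity
then allows us to exchange this limit with the limit along the flow.

\subsection{A Busemann flow}

Fix $1\leq j\leq n$. Let $H\in\calP_m^{j-1}$ have Chebyshev basis
$\{e_a\}$. For $s\geq0$ define $\Phi_sH\in\calP_m^{j-1}$,
$\gr H\in\calP_m^j$ and $B(H)\in\R$ by
\begin{align*}
\Phi_sH\Big(\sum x_ae_a\Big)&:=\sum e^{-sa_j}h_a(H)|x_a|^2,\\
\gr H\Big(\sum x_a\ini_je_a\Big)&:=\sum h_a(H)|x_a|^2,\\
B(H)&:=\frac1{m^2N_m}\sum a_j\log h_a(H).
\end{align*}
The Chebyshev bases of $\Phi_sH$ and $\gr H$ are $\{e_a\}$ and
$\{\ini_je_a\}$. So $\Phi$ is a flow, and
\begin{equation}\label{hflow}
h_a(\Phi_sH)=e^{-sa_j}h_a(H),\qquad h_a(\gr H)=h_a(H).
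\end{equation}
Let $[f]_k$ be the part of $f$ of degree $k$ in $z_j$. By \eqref{filt},
for $s>0$,
\begin{equation}\label{minform}
\begin{aligned}
\Phi_sH(f)&=\sum_{k\geq0}\big(e^{-sk}-e^{-s(k+1)}\big)
\min_{g\in F^{k+1}}H(f-g),\\
\gr H(f)&=\sum_{k\geq0}\min\{H(g):g\in F^k,\ [g]_k=[f]_k\}.
\end{aligned}
\end{equation}
Thus $\Phi_s$ and $\gr$ preserve inequalities between forms. They also
commute with positive scalars, so they preserve comparability with a
given constant.

\begin{lem}\label{flow}
Let $(G_t)_{t\in[0,1]}$ be the geodesic from $H$ to $H'$ in
$\calP_m^{j-1}$, and let $\beta(t):=B(G_t)$.
\begin{enumerate}[\rm a)]
\item $\beta$ is convex, and $B$ is Lipschitz with constant
$\max_\Delta\alpha_j$.
\item $\mathsf d_m(\Phi_sH,\Phi_sH')^2\geq
\mathsf d_m(H,H')^2-2s(\beta'(1)-\beta'(0))$.
\item $\mathsf d_m(\Phi_sH,\Phi_sH')$ is nonincreasing in $s$ and tends
to $\mathsf d_m(\gr H,\gr H')$.
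\item $\limsup_{s\to\infty}e^{sa_j}h_a(\Phi_sH+\Phi_sH')\leq
h_a(\gr H+\gr H')$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a homogeneous monic basis $\{f_a\}$ of $V^{j-1}_m$. By
\eqref{filt}, in this basis
$$
m^2N_mB(H)=\sum_{k\geq1}\log\det(H|_{F^k}).
$$
By the Cauchy--Binet formula, $\det(G_t|_{F^k})$ is a positive
combination of exponentials in $t$. Its logarithm is therefore convex.
By \eqref{variation}, the gradient of $B$ at $H$ is the operator $W$
given by $We_a=a_je_a$. Its length is at most $\max_\Delta\alpha_j$.
This proves a).

The curve $\Phi_sH=H(e^{-sW}\cdot,\cdot)$ is both a geodesic and a
trajectory of $-\nabla B$. As the curvature is nonpositive,
$\rho(s):=\mathsf d_m(\Phi_sH,\Phi_sH')^2$ is convex. The first
variation formula gives
$$
\rho'(0)=-2\big(\beta'(1)-\beta'(0)\big)\leq0.
$$
This proves b). Applied to the pair $\Phi_sH,\Phi_sH'$, it also gives
$\rho'(s)\leq0$.

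Define $\iota_s:V^j_m\to V^{j-1}_m$ by
$\iota_s(\ini_jf_a)=e^{sa_j/2}f_a$. We claim that
$\iota_s^*\Phi_sH\to\gr H$ for every $H$. Write $f_a=\sum x_be_b$. Only
$b$ with $b_j\geq a_j$ occur, and
$\ini_jf_a=\sum_{b_j=a_j}x_b\ini_je_b$. The map
$e_b\mapsto e^{-sb_j/2}\ini_je_b$ is an isometry from $\Phi_sH$ to
$\gr H$. It sends $\iota_s(\ini_jf_a)$ to
$\sum x_be^{-s(b_j-a_j)/2}\ini_je_b$, which tends to $\ini_jf_a$. This
proves the claim, and c) follows because $\iota_s$ does not depend on
$H$.

For d), let $f$ be the element of order $a$ in the Chebyshev basis of
$\gr H+\gr H'$. It is homogeneous, so $e^{-sa_j/2}\iota_sf$ is monic of
order $a$. Evaluate $\Phi_sH+\Phi_sH'$ on this element and use the
claim.
\end{proof}

\subsection{Exchanging the limits}

The rescaled norm in the next proof is that of Finski \cite{Fin}; see
also \cite[\S3]{RWN}. What matters here is uniformity in $s$.

\begin{lem}\label{uniform}
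If $H_m\in\calP_m^{j-1}$ is tame with error $\delta_m$, then $\gr H$
and all the $\Phi_sH$ are tame with error $\delta_m+(\log N_m)/m$.
\end{lem}

\begin{proof}
The lower bounds for $h_a$ follow from \eqref{hflow}. On $V_m^{j-1}$
and $V_m^j$ respectively, set
\begin{align*}
\|f\|_s&:=\inf\Big\{\sum_ke^{-sk/2}\|g_k\|:
f=\sum_kg_k,\ g_k\in F^k\Big\},\\
\|f\|_{\gr}&:=\sum_k\inf\{\|g\|:g\in F^k,\ [g]_k=[f]_k\}.
\end{align*}
Both are submultiplicative, because $g\in F^k$ and $g'\in F^l$ imply
$gg'\in F^{k+l}$ and $[gg']_{k+l}=[g]_k[g']_l$. On $F^k$ we have
$\Phi_sH_m\leq e^{-sk}H_m$, so the triangle inequality gives
$\Phi_sH_m(f)\leq e^{m\delta_m}\|f\|_s^2$. Conversely, decompose $f$
along the orthogonal complements of $F^{k+1}$ in $F^k$. At most $N_m$
terms are nonzero, so Cauchy--Schwarz gives
$\|f\|_s^2\leq N_me^{m\delta_m}\Phi_sH_m(f)$. The same two bounds for
$\gr H_m$ follow from \eqref{minform} and Cauchy--Schwarz.
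\end{proof}

\begin{ptn}\label{exchange}
For comparable tame sequences $H_m,H'_m\in\calP_m^{j-1}$,
$$
\lim_{s\to\infty}\mathsf d(\Phi_sH,\Phi_sH')=\mathsf d(\gr H,\gr H').
$$
\end{ptn}

\begin{proof}
By Lemma \ref{flow}\,c) the limit exists and is at least the right-hand
side. For the other inequality we use Proposition \ref{defect}. By
\eqref{hflow}, $c[\Phi_sH]=c[H]-s\alpha_j$ and $c[\gr H]=c[H]$, and
likewise for $H'$. So the $L^2$ term is the same for all the pairs
involved. The bounds \eqref{Ebound} are uniform in $s$. By Fatou's
lemma it suffices to prove, for fixed $\tau$, that
$\limsup_sv_s\leq v$ on $\Int\Delta$, where
$$
v_s:=c[\Phi_sH+e^{-m\tau}\Phi_sH']+s\alpha_j,\qquad
v:=c[\gr H+e^{-m\tau}\gr H'].
$$

Let $\alpha\in\Int\Delta$ be rational, and take $m$ with
$a=m\alpha\in\Gamma_m$. By Lemma \ref{uniform} and \eqref{fekete},
$$
v_s(\alpha)\leq\frac1m\log\Big(e^{sa_j}
h_a\big(\Phi_sH_m+e^{-m\tau}\Phi_sH'_m\big)\Big)+\delta'_m,
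$$
where $\delta'_m\to0$ does not depend on $s$. Let $s\to\infty$, using
Lemma \ref{flow}\,d), and then let $m\to\infty$. This gives
$\limsup_sv_s(\alpha)\leq v(\alpha)$. Any point of $\Int\Delta$ lies in
arbitrarily small simplices with rational vertices. Since the $v_s$ are
convex and $v$ is continuous, the inequality holds everywhere.
\end{proof}

\subsection{The characterization}

Let $\varphi_t$ be as in Theorem \ref{main}, and put
$D:=d_2(\varphi_0,\varphi_1)$. Define $H^0_t:=\Hilb(\varphi_t)$ and
$H^j_t:=\gr H^{j-1}_t$. For each $j$ these sequences are tame and
mutually comparable, and $c[H_t^j]=c_t$. Consider the statement
\begin{equation}
\mathsf d(H^j_r,H^j_t)=|r-t|\,D\qquad\text{for all }r,t\in[0,1].
\tag{$S_j$}
\end{equation}
Theorem \ref{quant} gives $(S_0)$. By Lemma \ref{flow}\,c), the
inequality $\leq$ in $(S_j)$ then holds for every $j$.

\begin{ptn}\label{induction}
Assume $(S_{j-1})$. Then the $j$-th component $M_j$ of $M$ is convex on
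$[0,1]$. If $M_j\equiv0$, then $(S_j)$ holds.
\end{ptn}

\begin{proof}
Write $H_{m,t}$ for the $m$-th term of $H_t^{j-1}$, and let $G_{m,t}$
be the geodesic from $H_{m,0}$ to $H_{m,1}$. By nonpositive curvature,
\begin{align*}
\mathsf d_m(H_{m,t},G_{m,t})^2\leq{}&
(1-t)\,\mathsf d_m(H_{m,t},H_{m,0})^2
+t\,\mathsf d_m(H_{m,t},H_{m,1})^2\\
&-t(1-t)\,\mathsf d_m(H_{m,0},H_{m,1})^2 .
\end{align*}
So $(S_{j-1})$ implies
\begin{equation}\label{close}
\mathsf d_m(H_{m,t},G_{m,t})\to0.
\end{equation}
The functions
$$
\beta_m(t):=B(G_{m,t})-(1-t)B(G_{m,0})-tB(G_{m,1})
$$
are smooth and convex. They converge pointwise to $M_j$, by
\eqref{close}, the Lipschitz bound for $B$, and \eqref{equi} with
$\Psi=\alpha_jx$. Hence $M_j$ is convex.

Suppose $M_j\equiv0$. By convexity, $\beta_m'\to0$ on $(0,1)$. Fix
$0<r<t<1$ and $s\geq0$. Lemma \ref{flow}\,b), applied to the segment
$[r,t]$, gives
$$
\mathsf d_m(\Phi_sG_{m,r},\Phi_sG_{m,t})^2\geq
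\mathsf d_m(G_{m,r},G_{m,t})^2
-2s(t-r)\big(\beta_m'(t)-\beta_m'(r)\big).
$$
The right-hand side tends to $(t-r)^2D^2$. Since $\Phi_s$ is
$1$-Lipschitz, \eqref{close} yields
$\mathsf d(\Phi_sH_r^{j-1},\Phi_sH_t^{j-1})\geq(t-r)D$. This holds for
every $s$, so Proposition \ref{exchange} gives
$\mathsf d(H^j_r,H^j_t)\geq(t-r)D$. The cases $r=0$ and $t=1$ follow
from the triangle inequality and the known upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The forms $\Hilb_m(\min(\varphi_0,\varphi_1+\tau))$ and
$\Hilb_m(\varphi_0)+e^{-m\tau}\Hilb_m(\varphi_1)$ agree up to a factor
$2$. So Theorem \ref{quant} and Proposition \ref{defect} give
\begin{multline*}
D^2-\|c_1-c_0\|^2_{L^2(\Delta)}\\
=2\int_\R\int_\Delta\Big(c[\min(\varphi_0,\varphi_1+\tau)]
-\max(c_0,c_1-\tau)\Big)\,d\alpha\,d\tau.
\end{multline*}
The integrand is continuous and nonnegative. This proves the distance
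inequality and 3)$\Leftrightarrow$4).

Suppose $M\not\equiv0$, and let $j$ be the first index with
$M_j\not\equiv0$. By induction, Proposition \ref{induction} gives
$(S_{j-1})$, so $M_j$ is convex. It vanishes at $0$ and $1$, hence is
negative on all of $(0,1)$. This proves the lexicographic inequality,
and shows that 2) forces $M\equiv0$.

2)$\Rightarrow$3): As $M\equiv0$, Proposition \ref{induction} gives
$(S_n)$. The forms $H^n_t$ are diagonal in the monomial basis. Thus
$\mathsf d(H^n_0,H^n_1)=\|c_1-c_0\|_{L^2(\Delta)}$ by \eqref{equi} with
$\Psi=x^2$.

3)$\Rightarrow$1): The distance inequality gives $\|c_t-c_0\|\leq tD$
and $\|c_1-c_t\|\leq(1-t)D$, while $\|c_1-c_0\|=D$. In a Hilbert space
this forces $c_t=(1-t)c_0+tc_1$. The identity holds at every point of
$\Int\Delta$ by continuity. Clearly 1)$\Rightarrow$2).

For the last two implications write $K_i=\Hilb_m(\varphi_i)$.

4)$\Rightarrow$5): Let $s_{m,a}$ minimize
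$K_0/h_a(K_0)+K_1/h_a(K_1)$ among monic sections of order $a$. If
$a/m\to\alpha$ and $\tau=c_1(\alpha)-c_0(\alpha)$, the minimum is
$e^{o(m)}h_a(K_0+e^{-m\tau}K_1)/h_a(K_0)$. By 4) this is $e^{o(m)}$.
Hence $K_i(s_{m,a})=e^{o(m)}h_a(K_i)$ for $i=0,1$.

5)$\Rightarrow$4): Evaluating $K_0+e^{-m\tau}K_1$ on $s_{m,a}$ gives
$\leq$ in 4). The opposite inequality always holds.
\end{proof}

Fix $\psi_0\in\calH_L$. By the distance inequality,
$\varphi\mapsto c[\varphi]-c[\psi_0]$ extends uniquely to a
$1$-Lipschitz map $\calE^2\to L^2(\Delta)$. This defines $c[\varphi]$
almost everywhere for $\varphi\in\calE^2$.

\begin{ptn}\label{energy}
The two inequalities of Theorem \ref{main}, and the equivalence of
{\rm 1)--3)}, hold for every geodesic in $\calE^2$.
\end{ptn}

\begin{proof}
Besides Theorem \ref{quant} and the distance inequality, the proofs of
these assertions used three facts about pairs of sequences
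$\gr^j\Hilb(\varphi)$, $\gr^j\Hilb(\psi)$. These are the existence of
the limits $\mathsf d$, before and after applying $\Phi_s$; the
conclusion of Proposition \ref{exchange}; and \eqref{equi} for
$\Psi=\alpha_jx$ and $\Psi=x^2$. If $\varphi^k\in\calH_L$ converge to
$\varphi\in\calE^2$, then
$\mathsf d(\Hilb(\varphi^k),\Hilb(\varphi))\to0$ by Theorem
\ref{quant}. The maps $\Phi_s$ and $\gr$ are $1$-Lipschitz for all $m$
and $s$. So is $H\mapsto(\frac1m\log h_a(H))_a$ for the normalized
$\ell^2$ norm, since this map is $\gr^n$. Hence all three facts pass to
the limit $k\to\infty$.
\end{proof}

\begin{exm}\label{sharp}
On $\PP^n$ let $\varphi_t=\log\bar z^{\mathsf T}P(t)z$ with
$z=(z_1,\dots,z_n,1)$. Take $P(t)$ to be the identity except for the
block $\left(\begin{smallmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t
\end{smallmatrix}\right)$ in rows and columns $i<k$. With
$\alpha_{n+1}:=1-|\alpha|$, \cite[Theorem 1.2]{JR} gives
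$$
c_t=c_0+(\alpha_i-\alpha_k)\log\cosh t.
$$
For $k=n+1$, symmetry of the simplex shows that $M_i$ is the only
nonzero component of $M$. So each equation in 2) is needed. For
$(i,k)=(1,2)$ and $n\geq2$ one has $M_2>0$ on $(0,1)$. So the
lexicographic inequality does not hold componentwise.
\end{exm}

\section{Geodesics generated by vector fields}\label{fields}

Let $g$ be an automorphism of $(X,L)$ preserving the flag. Then $g^*$
multiplies the local frame of $L$ by a function with value $\chi_0(g)$
at $p$, and $z_j\circ g$ has a leading term of the form
$\chi_j(g)z_j$. The $\chi_j$ are characters of the group of such $g$.

\begin{lem}\label{equivariant}
For continuous $\varphi$,
$$
c[g^*\varphi](\alpha)=c[\varphi](\alpha)-\log|\chi_0(g)|^2
-\sum_{j=1}^n\alpha_j\log|\chi_j(g)|^2 .
$$
\end{lem}

\begin{proof}
Let $s\in V_m$ be monic of order $a$. Dividing and restricting
successively along the flag shows that $g^*s$ has leading term
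$\chi_0^m\chi_1^{a_1}\cdots\chi_n^{a_n}z^a$. The supremum norm of
$g^*s$ for $g^*\varphi$ equals that of $s$ for $\varphi$.
\end{proof}

On $\PP^n$, this lemma and the Cholesky factorization recover
\cite[Theorem 1.2]{JR} from the toric case.

\begin{proof}[Proof of Theorem \ref{field}]
If $\xi$ is tangent to the flag, then $g_t$ preserves the flag and
$\log|\chi_j(g_t)|$ is linear in $t$. So $c_t$ is affine by Lemma
\ref{equivariant}. Assume now that $\xi$ is not tangent to the flag. We
show that condition 3) of Theorem \ref{main} fails.

Let $\calD$ be the generator of $g_\zeta^*$ on $V_m$, and set
$$
H_t(s):=\int_X|s|^2e^{-m\varphi_t}(\ii\partial\bar\partial\varphi_t)^n
=H_0(e^{-t\calD}s).
$$
These forms agree with $\Hilb_m(\varphi_t)$ up to a factor bounded
independently of $m$ and $t\in[0,1]$. For imaginary $\zeta$ the map
$g_\zeta^*$ is unitary, so $\calD$ is self-adjoint for each $H_t$. Let
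$(x_{ba}(t))$ be its matrix in the normalized Chebyshev basis of $H_t$.
Then
$$
\mathsf d_m(H_0,H_1)^2=\frac{4\tr\calD^2}{m^2N_m}
=\frac4{m^2N_m}\sum_{a,b}|x_{ba}(t)|^2 .
$$
By \eqref{variation}, $\frac d{dt}\log h_a(H_t)=-2x_{aa}(t)$. Apply
Cauchy--Schwarz in $t$, and then \eqref{equi} and Theorem \ref{quant}.
This gives
\begin{equation}\label{offdiag}
d_2(\varphi_0,\varphi_1)^2-\|c_1-c_0\|_{L^2(\Delta)}^2\geq
\limsup_{m\to\infty}\frac4{m^2N_m}\int_0^1\sum_{a\neq b}|x_{ba}(t)|^2\,dt.
\end{equation}

Near $p$ we have $\calD s=\xi s+mus$ with $u$ holomorphic. Expand
$$
\xi=\sum_j\xi_j\partial_j
=\sum_{\gamma\in\Z_{\geq-1}^n}z^\gamma\sum_jk_{\gamma,j}\,z_j\partial_j,
$$
and let $\gamma$ be the lexicographically first exponent with
$k_\gamma\neq0$. As the $Y_j$ are connected, tangency to the flag is
equivalent to $\xi_j\in(z_1,\dots,z_j)$ for all $j$, that is, to
$\gamma\geq0$. So in our case $\gamma<0$. Put
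$\ell(a):=\sum_jk_{\gamma,j}a_j$. If $\ell(a)\neq0$, then $\calD e_a$
has leading term $\ell(a)z^{a+\gamma}$. Hence $a+\gamma\in\Gamma_m$ and
$$
|x_{a+\gamma,a}(t)|^2=|\ell(a)|^2\,\frac{h_{a+\gamma}(H_t)}{h_a(H_t)}.
$$

Choose a closed ball $U\subset\Int\Delta$ on which $|\ell|\geq\delta>0$,
and let $\Lambda_m:=mU\cap\Z^n$. In the sum
$$
\sum_{a\in\Lambda_m}\big(\log h_{a+\gamma}(H_t)-\log h_a(H_t)\big)
$$
all but $O(m^{n-1})$ terms cancel. Each remaining term is $O(m)$
uniformly in $t$, because its index divided by $m$ stays in a compact
subset of $\Int\Delta$. So the sum is at least $-C\,\#\Lambda_m$. By
the inequality of arithmetic and geometric means,
$$
\sum_{a\in\Lambda_m}|x_{a+\gamma,a}(t)|^2\geq
\delta^2m^2e^{-C}\,\#\Lambda_m .
$$
Since $\#\Lambda_m/N_m$ has a positive limit, the right-hand side of
\eqref{offdiag} is positive.
\end{proof}

\section{The Chebyshev potential near the origin}\label{origin}

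\subsection{Computing the first-order term}

Call linear coordinates $w$ \emph{adapted} if
$w_j=z_j+\sum_{i<j}l_{ji}z_i$. A function that is monic of order $a$ in
$z$ is also monic of order $a$ in $w$. By the Cholesky factorization,
each positive Hermitian form $Q$ equals $\sum\mu_j(Q)|w_j|^2$ in some
adapted coordinates.

Let $f$ be monic of order $a$ and holomorphic near the polydisc
$\{|w_j|\leq r_j\}$, with $w$ adapted. Writing
$\langle\cdot\rangle_{w,r}$ for the mean over the torus
$\{|w_j|=r_j\}$, we have
\begin{equation}\label{jensen}
\big\langle\log|f|^2\big\rangle_{w,r}\geq\sum_ja_j\log r_j^2 .
\end{equation}
Indeed, divide by $w_1^{a_1}$, use the submean inequality in $w_1$ to
pass to $w_1=0$, and repeat.

\begin{proof}[Proof of Theorem \ref{vertex}]
Adding a constant, assume $\varphi(p)=0$. Write $Q=\sum\mu_j|w_j|^2$
with $w$ adapted. Choose $k$ so that each sheaf
$\mathcal I_{Y_j}\otimes kL$ is globally generated. There are then
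$s_j\in V_k$ vanishing on $Y_j$ with $s_j=w_j+O(|z|^2)$. The leading
term of $s_j$ is $z_j$. Since $0\in\Delta$, the body $\Delta$ contains
the simplex $\{\alpha\in\R^n_{\geq0}:k|\alpha|\leq1\}$.

\emph{Lower bound.} Near $p$, the function $\varphi-Q$ is
pluriharmonic up to $O(|z|^3)$. With $r_j^2=\alpha_j/\mu_j$ this gives
$\langle\varphi\rangle_{w,r}=|\alpha|+O(|\alpha|^{3/2})$. The supremum
of $\frac1m\log|s|^2-\varphi$ is at least its mean over this torus. So
\eqref{jensen} gives
$$
c[\varphi](\alpha)\geq\sum_j\alpha_j\log\frac{\alpha_j}{\mu_j}
-|\alpha|-O(|\alpha|^{3/2}).
$$

\emph{Upper bound.} The function $R:=\sum\mu_j|s_j|^2e^{-k\varphi}$ is
smooth on $X$ and equals $Q+O(|z|^3)$ near $p$. Fix
$\delta\in(0,\frac13)$. Let $\rho$ be smooth, concave and
nondecreasing, equal to the identity near $0$, and constant beyond a
small positive number. Put $\chi:=(1-\delta)\rho(Q)$, extended to $X$
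by a constant. Near $p$ we have
$\ii\partial\bar\partial\chi\leq(1-\delta)\ii\partial\bar\partial Q$,
so $\varphi-\chi\in\calH_L$ if that number is small enough. Moreover
$\chi\geq\min((1-2\delta)R,\eta)$ for some $\eta>0$.

Let $K_l$ be the Bergman kernel of $\Hilb_l(\varphi-\chi)$. By
\cite{Tia}, $l^{-n}K_l(x,x)e^{-l(\varphi-\chi)}$ lies between two
positive constants for large $l$. By Cauchy--Schwarz, the section
$\sigma_l:=K_l(\cdot,p)/K_l(p,p)$ satisfies $\sigma_l(p)=1$ and
$|\sigma_l|^2\leq Ce^{l(\varphi-\chi)}$. For small rational $\alpha$
and divisible $m$, put $l=m(1-k|\alpha|)$. Then
$\sigma_l\prod_js_j^{m\alpha_j}\in V_m$ is monic of order $m\alpha$.
Using this section, and then the concavity of the logarithm,
\begin{align*}
c[\varphi](\alpha)&\leq\sup_X\Big(\sum_j\alpha_j
\log\big(|s_j|^2e^{-k\varphi}\big)-(1-k|\alpha|)\chi\Big)\\
&\leq\sum_j\alpha_j\log\frac{\alpha_j}{\mu_j}
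+\sup_X\Big(|\alpha|\log\frac R{|\alpha|}
-\min\big((1-3\delta)R,\tfrac\eta2\big)\Big).
\end{align*}
The last supremum is at most the larger of
$$
-|\alpha|-|\alpha|\log(1-3\delta)\qquad\text{and}\qquad
|\alpha|\log\frac{\max R}{|\alpha|}-\frac\eta2 .
$$
For small $|\alpha|$ the first is the larger. The bound extends to
irrational $\alpha$ by continuity, and $\delta$ is arbitrary.
\end{proof}

\subsection{An obstruction at the base point}

\begin{proof}[Proof of Theorem \ref{jet}]
We use only condition 5) of Theorem \ref{main}. It is unaffected by
adding constants to the $\varphi_i$, and by multiplying the frame by a
holomorphic function equal to $1$ at $p$. So we may assume
$$
\varphi_0=Q_0+O(|z|^3),\qquad
\varphi_1=\re\ell+\re q+Q_1+O(|z|^3).
$$
Here $Q_0,Q_1$ are positive Hermitian forms, and $\ell,q$ are
holomorphic homogeneous polynomials of degrees $1$ and $2$. We must
show that $\ell=q=0$, and that $Q_0,Q_1$ are diagonal in the same
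adapted coordinates. Put $\kappa:=(1,2,\dots,n)$ and
$$
C(Q):=\sum_{j=1}^n\kappa_j\Big(\log\frac{\kappa_j}{\mu_j(Q)}-1\Big)
=\mathrm{const}-\sum_{j=0}^{n-1}\log\det(Q|_{T_j}).
$$

\emph{Step 1: rescaling.} For small rational $\eps>0$, condition 5)
provides $m$ and $s\in V_m$, monic of order $m\eps\kappa$, with
$$
\tfrac1m\log|s|^2\leq\varphi_i+c_i(\eps\kappa)+\eps^2,\qquad i=0,1.
$$
Define the psh function
$$
\psi_\eps(z):=\frac1{m\eps}\log|s(\sqrt\eps z)|^2-|\kappa|\log\eps .
$$
By Theorem \ref{vertex},
$\psi_\eps(z)\leq\eps^{-1}\varphi_i(\sqrt\eps z)+C(Q_i)+o(1)$. By
\eqref{jensen}, for all adapted $w$ and all radii $r$, once $\eps$ is
small,
\begin{equation}\label{means}
\langle\psi_\eps\rangle_{w,r}\geq\sum_j\kappa_j\log r_j^2 .
\end{equation}
The bound for $i=0$ shows that the $\psi_\eps$ are locally uniformly
bounded above on $\C^n$. By \eqref{means} no subsequence tends locally
uniformly to $-\infty$. So along a subsequence $\eps\to0$ they converge
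in $L^1_{\rm loc}$ to a psh function $\psi$, with
$\limsup\psi_\eps\leq\psi$ everywhere
\cite[Theorems 3.2.12, 3.2.13]{Hor}. By Fatou's lemma, $\psi$ also
satisfies \eqref{means}. If $\ell\neq0$, the bound for $i=1$ would give
$\psi_\eps\to-\infty$ on the open set $\{\re\ell<0\}$, which is
impossible. Hence $\ell=0$, and
\begin{equation}\label{upper}
\psi\leq Q_0+C(Q_0),\qquad\psi\leq Q_1+\re q+C(Q_1).
\end{equation}

\emph{Step 2: the Hermitian parts.} Let $\bar\psi(z)$ be the mean of
$\psi(e^{\ii\theta}z)$ over $\theta\in[0,2\pi]$. It is psh and
satisfies \eqref{means}. Since $q$ averages to zero,
$\bar\psi\leq Q_i+C(Q_i)$ for $i=0,1$. Write
$Q_1=Q_0(e^A\cdot,\cdot)$ with $A$ self-adjoint, and put
$Q_t:=Q_0(e^{tA}\cdot,\cdot)$. The function
$\zeta\mapsto\bar\psi(e^{(t-\zeta)A/2}z)$ is subharmonic and bounded
above on the strip $0\leq\re\zeta\leq1$. The three lines theorem at
$\zeta=t$ gives
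$$
\bar\psi(z)\leq Q_t(z)+(1-t)C(Q_0)+tC(Q_1).
$$
Take adapted coordinates diagonalizing $Q_t$, and average over the
torus with $r_j^2=\kappa_j/\mu_j(Q_t)$. By \eqref{means},
$$
C(Q_t)\leq(1-t)C(Q_0)+tC(Q_1).
$$
Each $\log\det(Q_t|_{T_j})$ is convex in $t$, so this forces each to be
affine. Now $\det(Q_t|_{T_j})$ is the squared $Q_t$-length of the wedge
product of a basis of $T_j$. Its logarithm is affine only if that wedge
product is an eigenvector for the action of $e^{tA}$. So $A$ preserves
every $T_j$. It then preserves the $Q_0$-orthogonal complement of $T_j$
in $T_{j-1}$. Thus the adapted coordinates that diagonalize $Q_0$ also
diagonalize $Q_1$. Call them $z$ from now on.

\emph{Step 3: the holomorphic Hessian.} Choose $r_j>0$ and $y\in\R^n$
with
$$
Q_0=\sum_j\kappa_j|z_j|^2/r_j^2,\qquad
Q_1=\sum_j\kappa_je^{-2y_j}|z_j|^2/r_j^2 .
$$
For $x,\theta\in\R^n$ let $z_j(x,\theta)=r_je^{x_j+\ii\theta_j}$, and
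set
$$
v(x,\theta):=\psi(z(x,\theta))-\sum_j\kappa_j\log|z_j(x,\theta)|^2 .
$$
This is psh in $x+\ii\theta$, and its mean in $\theta$ is nonnegative
by \eqref{means}. Write
$q(z(y,\theta))=\sum_\gamma q_\gamma e^{\ii\gamma\cdot\theta}$, summed
over $\gamma\in\N^n$ with $|\gamma|=2$. Then \eqref{upper} gives
\begin{equation}\label{vbounds}
v(x,\theta)\leq\sum_j\kappa_j\big(e^{2x_j}-1-2x_j\big),\qquad
v(y,\theta)\leq\re\sum_\gamma q_\gamma e^{\ii\gamma\cdot\theta}.
\end{equation}
Let $S_\gamma(t):=\sinh(t\gamma\cdot y)/\sinh(\gamma\cdot y)$, read as
$t$ when $\gamma\cdot y=0$, and put
$$
U(t,\theta):=\re\sum_\gamma q_\gamma S_\gamma(t)
e^{\ii\gamma\cdot\theta}.
$$
For fixed $\theta$, the function $U(t,\theta+sy)$ is harmonic in
$t+\ii s$. So $v(ty,\theta+sy)-U(t,\theta+sy)$ is subharmonic and
bounded above on the strip $0\leq t\leq1$. It is nonpositive on the
boundary by \eqref{vbounds}. Hence $v(ty,\theta)\leq U(t,\theta)$.
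Since $U(t,\cdot)$ has mean zero, equality holds for almost every
$\theta$.

The first bound in \eqref{vbounds} now gives $U(t,\theta)\leq Ct^2$ for
all $\theta$, so $\partial_tU(0,\cdot)\leq0$. This trigonometric
polynomial has mean zero, so it vanishes. The frequencies $\pm\gamma$
are distinct and $S_\gamma'(0)>0$. Therefore $q=0$.
\end{proof}

\subsection{Discussion}

At level $m$, the map $H\mapsto(\log h_a(H))_a$ is the Iwasawa
projection of a symmetric space onto a maximal flat. That it does not
increase distances is classical (cf.\ \cite{Kos}), and the distance
inequality in Theorem \ref{main} is the limit of this fact. The content
of the theorem is that the equality case also survives the limit.

Some questions remain. The proof of Proposition \ref{exchange} is not
effective, so we have no bound for
$d_2(\varphi_0,\varphi_1)-\|c_1-c_0\|_{L^2(\Delta)}$ in terms of $M$.
We have also not treated line bundles that are only big. Finally,
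Theorem \ref{jet} is a necessary condition on two-jets, much like the
obstruction of Lempert and Vivas \cite{LV} to smooth geodesics, which
also comes from analysis on a strip. We do not know whether an affine
Chebyshev potential forces the higher purely holomorphic derivatives of
$\varphi_1-\varphi_0$ to vanish at $p$ as well.

\end{document}
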